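\documentclass[11pt]{llncs}

\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{algorithmic}
\usepackage{algorithm}

\newcommand{\Oh}[1]{\ensuremath{\mathcal{O}\!\left(#1\right)}}
\newcommand{\rank}{\mathit{rank}}
\newcommand{\select}{\mathit{select}}
\newcommand{\wt}{\mathit{wt}}
\newcommand{\idx}{\mathit{idx}}
\newcommand{\code}{\mathit{code}}
\newcommand{\rqq}{\mathit{range\_quantile}}

\begin{document}

\title{An Elementary Proof of the Succinct Range Quantile Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Gagie, Navarro and Puglisi proved that a sequence of $n$ symbols from
$[1,\sigma]$, with $u$ distinct values, can be stored in $n\log\sigma+\Oh{n}$
bits so that {\em range quantile} queries take $\Oh{\log u}$ time. Their query
algorithm is short, but the space bound rests on P\v{a}tra\c{s}cu's recursive
encoding of bitmaps and on a compressed dictionary with constant-time
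$\select$. We prove the same theorem from scratch, using only fixed-width
arrays. Both ingredients are replaced by one device: number some objects in
sorted order, and add to each number a multiple of the quantity to be read back
later. The same representation gives their bounds for {\em range next value}
and {\em range intersection} queries.
\end{abstract}

\section{Introduction}

A {\em wavelet tree} \cite{GGV03} turns a sequence $S[1,n]$ over $[1,\sigma]$,
with $u$ distinct values, into about $\log u$ bitmaps of length $n$.%
\footnote{Logarithms are binary, and inside asymptotic bounds they are taken to
be at least 1. We work in the usual RAM with words of
$\Omega(\log n+\log\sigma)$ bits. As with a plain packed array, $n$ and
$\lceil\log\sigma\rceil$ are known to the query algorithm.}
One moves between the bitmaps with two operations, where $c$ is a bit:
\begin{eqnarray*}
\rank_c(B,p) &~=~& \textrm{how many of the first $p$ bits of $B$ equal $c$},\\
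\select_c(B,k) &~=~& \textrm{the least $p$ with } \rank_c(B,p)=k.
\end{eqnarray*}
Gagie, Navarro and Puglisi \cite[Theorem~1]{GNP12} showed that this structure
fits in $n\log\sigma+\Oh{n}$ bits and answers the query
\begin{eqnarray*}
\rqq(S,i,j,k) &~=~& \textrm{the $k$th entry of $S[i,j]$ in nondecreasing order}
\end{eqnarray*}
in $\Oh{\log u}$ time, also giving the frequency of the answer in $S[i,j]$.

The difficulty lies in the term $\Oh{n}$. There may be $\log n$ bitmaps, so each
is allowed only $\Oh{n/\log n}$ extra bits. Jacobson's classical directory for
$\rank$ \cite{Jac89} is larger by a factor $\log\log n$, and this factor is
unavoidable if the bitmap is kept verbatim and a query probes $\Oh{\log n}$ of
its bits \cite{Gol07}. The proof in \cite{GNP12} therefore invokes
P\v{a}tra\c{s}cu's theorem \cite{Pat08}, which passes fractions of bits up a
tree of {\em spill-over} encodings. In addition, to obtain $\log u$ levels
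rather than $\log\sigma$, it stores the set of values in a compressed dictionary
\cite{OS07}, which in turn uses constant-time $\select$ \cite{Mun96}.

The simplest route we know through the later literature replaces the tree by
the {\em wavelet matrix} of Claude, Navarro and Ord\'o\~nez \cite{CNO15}. This
eases navigation but leaves both of these tasks in place. The bitmaps of
Golynski et al.~\cite{GGGRR07} can be substituted for P\v{a}tra\c{s}cu's, as in
\cite{NNR13}. Either choice imports a theorem designed to waste $o(1)$ bits per
word, which is more than the problem asks for.

In this article we note that one can afford a whole bit per block of each
bitmap, and a whole bit per symbol of $S$, and that each task then comes down to
an addition.
\begin{itemize}
\item We number the possible blocks in order of their count of 1s, and add a
multiple of that count. A few leading bits of the sum reveal the count, and an
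ordinary directory over these bits is small enough. There is no recursion, no
fractional bit and no variable-length field.
\item We number the values of $S$ in increasing order, and add their high bits.
If the wavelet matrix is built on these sums, a value is recovered by $\rank$
alone. The quantile theorem then needs neither $\select$ nor any search in a
dictionary.
\end{itemize}

Both additions have known origins. Block codes in which a short part gives the
number of 1s go back to Golynski et al.~\cite{GGGRR07}. Ours is a coarse version
of the basic step of \cite{Pat08}, as explained by Yu \cite[Section~3.3]{Yu19}.
The sums used for the values are the positions of the 1s in the Elias--Fano code
\cite{Eli74,Fan71}. The quantile descent is that of \cite{GPT09,GNP12}. Our
contribution is the simplification: one coarse step suffices, and taking the
Elias--Fano positions as the symbols removes $\select$. None of the cited results
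is assumed in our proofs.

Section~\ref{sec:wm} builds the representation, and Section~\ref{sec:rqq}
completes the proof of the main theorem. Sections~\ref{sec:rnv}
and~\ref{sec:int}, which that proof does not need, treat the other two range
queries of \cite{GNP12}. Section~\ref{sec:concl} gives closing remarks.

\section{Wavelet Matrices}
\label{sec:wm}

\subsection{Bitmaps}

The {\em weight} $\wt(y)$ of a bit string $y$ is its number of 1s. Jacobson's
directory is too large because it keeps a counter for every block of
$\Theta(\log n)$ bits. We recode the blocks so that the weights of many of them
can be read at once, and then omit most of the counters.

\begin{lemma} \label{lem:rank}
A bitmap $B[1,N]$ can be stored in $N+\Oh{N/\log N}$ bits so that $\rank$ takes
constant time.
\end{lemma}
\begin{proof}
We may assume $N\ge 256$. Let $b$ be the largest power of 4 not exceeding
$\frac12\log N$, and let $s=\log b$ and $g=\sqrt b$. List all $b$-bit strings by
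nondecreasing weight, let $\idx(y)\in[0,2^b-1]$ be the place of $y$ in the list,
and put
\begin{equation} \label{eq:code}
\code(y) ~=~ \idx(y)+2^{b-s}\,\wt(y) ~<~ 2^{b+1}.
\end{equation}
Split this $(b+1)$-bit number into a {\em head}, its top $s+1$ bits, and a
{\em tail}, its other $b-s$ bits. Codes increase along the list, so the code
determines $y$. Codes of strings of different weights differ by more than
$2^{b-s}$, so {\em the head determines the weight}.

Cut $B$, padded with 0s, into $m=\lfloor N/b\rfloor+1$ blocks of $b$ bits,
numbered from 0. Let $w(i)$ be the total weight of the blocks before block $i$.
We store the following.
\begin{enumerate}
\item The heads of the blocks in one packed array, and their tails in another.
This takes $m(b+1)=N+\Oh{N/b}$ bits.
\item For each multiple $i$ of $b$, the number $w(i)$, in $\Oh{b}$ bits. For each
multiple $i$ of $g$, the number $w(i)-w(b\lfloor i/b\rfloor)<b^2$, in $2s$ bits.
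Since $s=\Oh{g}$, these counters take $\Oh{N/b}$ bits.
\item A table with the total weight of every string of fewer than $g$ heads, and
a table with the weight of the first $r$ bits of $y$, for every $\code(y)$ and
$r<b$. They have at most $g2^{g(s+1)}=N^{o(1)}$ and
$b2^{b+1}=\Oh{\sqrt N\log N}$ entries, respectively, of $\Oh{s}$ bits each.
\end{enumerate}
To compute $\rank_1(B,p)$, write $p=ib+r$ with $0\le r<b$, and let
$i'=g\lfloor i/g\rfloor$. Two counters give $w(i')$. The heads of blocks
$i',\ldots,i-1$ are adjacent in memory and occupy $o(\log N)$ bits, so one lookup
in the first table gives $w(i)-w(i')$. The second table gives the weight of the
first $r$ bits of block $i$. The answer is the sum of these numbers, and
$\rank_0(B,p)=p-\rank_1(B,p)$.
\qed
\end{proof}

\subsection{Sequences}

Shift the alphabet to $[0,\sigma-1]$, and let $a_1<\cdots<a_u$ be the values in
$S$. Put $h=\lceil\log u\rceil+1$ and
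$\ell=\lceil\log\sigma\rceil-\lceil\log u\rceil$. The {\em label} of $a_t$ is
\begin{equation} \label{eq:label}
z_t ~=~ t+\lfloor a_t/2^\ell\rfloor ~<~ 2^h.
\end{equation}
Labels increase strictly with $t$, and we regard them as $h$-bit strings. Mark
them with 1s in a bitmap $H[1,2^h]$, and store $L[t]=a_t\bmod 2^\ell$ in an array
of $\ell$-bit fields. Then $H[1,z_t]$ has $t$ ones, hence
$\lfloor a_t/2^\ell\rfloor$ zeros, and so
\begin{equation} \label{eq:decode}
a_t ~=~ 2^\ell\,\rank_0(H,z_t)+L[\rank_1(H,z_t)].
\end{equation}
For instance, with $\sigma=16$ the values $2,3,9,14$ have labels $1,2,5,7$. Here
$H=11001010$ and $L=2,3,1,2$, and label 5 is decoded as $4\cdot2+L[3]=9$.

We now form the wavelet matrix \cite{CNO15} of the labels. Let $X_0[1,n]$ be $S$
with every value replaced by its label. For $d=0,\ldots,h-1$, let $B_d[p]$ be the
$(d+1)$th most significant bit of $X_d[p]$, and let $X_{d+1}$ be $X_d$ stably
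sorted by that bit. Our representation consists of $L$ and of the bitmaps
$H,B_0,\ldots,B_{h-1}$, each stored as in Lemma~\ref{lem:rank}. The sequences
$X_d$ are not stored.

\begin{lemma} \label{lem:wm}
The representation takes $n\log\sigma+\Oh{n}$ bits. For any range $[i,j]$ and any
bit string $\pi$ of length $d\le h$, the entries of $X_0[i,j]$ that begin with
$\pi$ occupy an interval $I_\pi$ of positions of $X_d$, in their original order.
If $d<h$, then $I_{\pi0}$ and $I_{\pi1}$ can be computed from $I_\pi$ and $d$ in
constant time.
\end{lemma}
\begin{proof}
As $h\le\log n+2$, the bitmaps $B_d$ take $hn+\Oh{hn/\log n}=hn+\Oh{n}$ bits.
Bitmap $H$ takes $\Oh{u}$ bits and $L$ takes $u\ell\le n\ell$. With $L$ placed
last, the parameters and addresses of all the arrays take $\Oh{\log^2 n}$ bits.
The space bound follows from $h+\ell=\lceil\log\sigma\rceil+1$.

For the empty string the interval is $(i-1,j]$. A stable sort by one bit puts the
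entries with a 0 first and those with a 1 next, keeping the order within each
kind. Thus, if $I_\pi=(p,q]$, then $I_{\pi c}=(f_{d,c}(p),f_{d,c}(q)]$, where
\[
f_{d,0}(p)=\rank_0(B_d,p), \qquad f_{d,1}(p)=\rank_0(B_d,n)+\rank_1(B_d,p).
\]
These take constant time by Lemma~\ref{lem:rank}.
\qed
\end{proof}

\section{Algorithms}

\subsection{Range Quantile}
\label{sec:rqq}

Krizanc et al.~\cite{KMS05} began the study of this query with the case of the
median. Gagie, Puglisi and Turpin \cite{GPT09} solved it by descending a wavelet
tree of $\Oh{n\log\sigma}$ bits. Brodal et al.~\cite{BGJS11} reached time
$\Oh{\log n/\log\log n}$ with $\Oh{n}$ words, which J{\o}rgensen and Larsen
\cite{JL11} proved optimal for near-linear space. The following is Theorem~1 of
\cite{GNP12}, whose point is that only $\Oh{n}$ bits are added to the plain size
of $S$.

\begin{theorem} \label{thm:rqq}
Every sequence $S[1,n]$ over $[1,\sigma]$ with $u$ distinct values has a
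representation of $n\log\sigma+\Oh{n}$ bits from which $\rqq(S,i,j,k)$, together
with its number of occurrences in $S[i,j]$, is computed in $\Oh{\log u}$ time.
\end{theorem}
\begin{proof}
Use the representation of Lemma~\ref{lem:wm}. Labels are ordered like values, so
we want the $k$th smallest label in $X_0[i,j]$. Starting with $\pi$ empty, we
maintain that the wanted label begins with $\pi$ and is the $k$th smallest entry
in $I_\pi$. If $k\le|I_{\pi0}|$, we append 0 to $\pi$. Otherwise we subtract
$|I_{\pi0}|$ from $k$ and append 1. This preserves the invariant, because labels
beginning with $\pi0$ are smaller than those beginning with $\pi1$. After
$h=\Oh{\log u}$ constant-time steps, $\pi$ is the wanted label and $|I_\pi|$ is
its frequency. Equation~(\ref{eq:decode}) gives its value.
\qed
\end{proof}

The complete query is shown in Algorithm~\ref{alg:rqq}. The structure does
represent $S$, since $S[i]=\rqq(S,i,i,1)$.

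\begin{algorithm}[t]
\caption{For $1\le k\le j-i+1$, $\mathbf{quantile}(i,j,k)$ returns
$\rqq(S,i,j,k)$ and its frequency in $S[i,j]$, over the shifted alphabet.}
\label{alg:rqq}
$\mathbf{quantile}(i,j,k)$
\begin{algorithmic}
\STATE $(p,q,z)\leftarrow(i-1,j,0)$
\FOR{$d=0,\ldots,h-1$}
  \STATE $e\leftarrow f_{d,0}(q)-f_{d,0}(p)$, \ $c\leftarrow0$
  \IF{$k>e$}
    \STATE $k\leftarrow k-e$, \ $c\leftarrow1$
  \ENDIF
  \STATE $(p,q,z)\leftarrow(f_{d,c}(p),f_{d,c}(q),2z+c)$
\ENDFOR
\STATE \textbf{return} $(2^\ell\,\rank_0(H,z)+L[\rank_1(H,z)],~q-p)$
\end{algorithmic}
\end{algorithm}

\subsection{Range Next Value}
\label{sec:rnv}

This query asks for the least value in $S[i,j]$ that is at least $x$. Crochemore
et al.~\cite{CIKRW08} answer it in constant time with $\Oh{n^{1+\epsilon}}$
words. Theorem~2 of \cite{GNP12} answers it within the bounds of
Theorem~\ref{thm:rqq}, and also locates the answer in $S$. The value is a
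quantile. Only its position calls for $\select$, which we obtain by applying the
sampling method of Clark and Munro \cite{Cla96,Mun96} to our block codes.

\begin{lemma} \label{lem:select}
With $\Oh{N/\log N}$ further bits, the structure of Lemma~\ref{lem:rank} supports
$\select_c$ in constant time.
\end{lemma}
\begin{proof}
Divide the occurrences of $c$ into consecutive groups of $b^2$, the last possibly
smaller, and store where each group starts and ends. If a group spans more than
$b^4$ positions, store also a pointer to an explicit list of its occurrences.
This takes $\Oh{(N/b^2)\,b+(N/b^4)\,b^3}=\Oh{N/b}$ bits and answers the queries
that fall in such groups.

For the other queries, pad $B$ to a multiple of $b^4$ bits, and partition it into
{\em $d$-pieces} of $g^d$ blocks, for each $d=0,\ldots,6$. A 6-piece has $b^4$
bits, so the group meets at most two of them, and one $\rank$ tells which holds
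the answer. For $1\le d\le5$, store the weights of the $d$-pieces in a packed
array. These arrays take $\Oh{Ns/(bg)}=\Oh{N/b}$ bits. For $d=0$ the array of
heads serves the same purpose.

Suppose we know the $d$-piece holding the answer, with $d\ge1$. One $\rank$ tells
which occurrence of $c$ within the piece is wanted. This number and the $g$
adjacent array entries for its $(d-1)$-pieces occupy $\Oh{gs}=o(\log N)$ bits,
and they determine the $(d-1)$-piece holding the answer. A table of $N^{o(1)}$
bits thus finds that piece. Six such steps reach a block, where a table of
$\Oh{\sqrt N\log N}$ entries, indexed by code and occurrence number, finishes the
query.
\qed
\end{proof}

\begin{theorem} \label{thm:rnv}
Within the space and time of Theorem~\ref{thm:rqq}, one can find the least value
$\ge x$ in $S[i,j]$ and its leftmost position in that range, or report that there
is no such value.
\end{theorem}
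\begin{proof}
For $1\le z<2^h$, let $v(z)$ be the value with label $z$ if $H[z]=1$, and
$2^\ell\,\rank_0(H,z)$ otherwise. We can compute $H[z]$, and hence $v(z)$, with
$\Oh{1}$ $\rank$ queries. The function $v$ is nondecreasing. Indeed, by
(\ref{eq:decode}), at a 0 of $H$ it rises to the next multiple of $2^\ell$, and
over the 1s that follow it runs through increasing values with that same high
part. Find by binary search the least $z$ with $v(z)\ge x$. If there is none, the
query has no answer. Otherwise the values below $x$ are those with labels below
$z$, and their number in $S[i,j]$ is $e=\sum|I_{\pi0}|$, summed over the prefixes
$\pi1$ of $z$. We compute $e$ by following the bits of $z$. If $e=j-i+1$ there is
no answer, and otherwise the answer is $\rqq(S,i,j,e+1)$.

That quantile query ends with an interval of $X_h$ whose first position $p$ holds
the leftmost occurrence, by Lemma~\ref{lem:wm}. We trace it back to $X_0$. For
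$d=h-1,\ldots,0$, with $c$ the $(d+1)$th bit of its label, set
$p\leftarrow\select_c(B_d,\,p-c\cdot\rank_0(B_d,n))$. Lemma~\ref{lem:select} adds
$\Oh{hn/\log n}=\Oh{n}$ bits, and every phase takes $\Oh{h}$ time.
\qed
\end{proof}

\subsection{Range Intersection}
\label{sec:int}

Here we are given $k$ nonempty ranges of $S$ and must list their common values.
The cost is measured by the {\em alternation} $\alpha$ of Barbay and Kenyon
\cite{BK02}. Consider the functions $C$ that map each common value to 0, and each
other alphabet symbol to the number, in $[1,k]$, of a range that lacks it. A
{\em switch} is a pair $a,a+1$ with $C(a)\ne C(a+1)$, and $\alpha$ is the least
possible number of zeros plus switches.

Call a bit string $\pi$ {\em alive} if $I_\pi$ is nonempty for all $k$ ranges.
The algorithm of \cite{GNP12} explores the alive strings depth first, from the
empty string, and reports the values of those of length $h$. The next bound is
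their Lemma~6. Arroyuelo and Castillo \cite{AC23} give a related analysis for
binary tries. We count the alive strings one length at a time.

\begin{lemma}
This traversal takes $\Oh{\alpha k\log\frac{u}{\alpha}}$ time.
\end{lemma}
\begin{proof}
Each alive string costs $\Oh{k}$ time. Fix an optimal $C$. For an alive $\pi$,
take the smallest alphabet interval containing all values whose labels begin with
$\pi$. Every range has a value in this interval, so $C$ is not a nonzero constant
on it. It therefore contains a zero or both ends of a switch. Distinct strings of
one length $d$ give disjoint intervals, so at most $\min(2^d,\alpha)$ of them are
alive. Since $2^h\le4u$, the sum over $0\le d\le h$ is
$\Oh{\alpha\log\frac{u}{\alpha}}$.
\qed
\end{proof}

\section{Conclusions}
\label{sec:concl}

The range quantile theorem, with its full space bound, follows from stable
sorting, a two-level directory of counters, and the two additions
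(\ref{eq:code}) and (\ref{eq:label}). The first costs one bit per block and the
second one bit per symbol, so each costs $\Oh{n}$ bits overall. The finer
encodings of \cite{GGGRR07,Pat08,Yu19} remain the appropriate tools when the
redundancy must be $o(n)$, but this theorem does not require them.

\end{document}
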